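\documentclass[a4paper,10pt]{amsart}
\usepackage[top=80pt,bottom=65pt,left=70pt,right=70pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\QZ}{\Q_\ell/\Z_\ell}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\old}{\mathrm{old}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[The rational torsion subgroup of $J^{pq}$]{The rational torsion subgroup of the Jacobian of a Shimura curve of discriminant $pq$}
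\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ and $q$ be distinct primes and let $J^{pq}$ be the Jacobian of the Shimura curve of discriminant $pq$. We determine the group $J^{pq}(\Q)_{\tor}$ for all $p$ and $q$, including its $2$-primary and $3$-primary parts. It is an extension of the quotient of $(\Z/pq)^\times$ by $p+q$ and the $12$-torsion by an explicit group of order dividing $24$. Cubic and quartic residue symbols decide whether the extension splits.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Fix two distinct primes $p$ and $q$. Let $\cX^{pq}$ be the Shimura curve over $\Q$ attached to a maximal order in the quaternion algebra of discriminant $pq$, and let $J^{pq}$ be its Jacobian. Our aim is to compute the finite group $J^{pq}(\Q)_{\tor}$.

For modular curves the cusps answer the corresponding question. The group $J_0(N)(\Q)_{\tor}$ is generated by rational cuspidal divisors. This is due to Mazur \cite{M77} for prime $N$, to Ohta \cite{Oh14} for square-free $N$ away from $2\gcd(3,N)$, and to Najman, Nie, Wei, Zhu and Zou \cite{N26} in general. The curve $\cX^{pq}$ has no cusps. Its Jacobian is isogenous to the new quotient of $J_0(pq)$ \cite{R80}, and Helm \cite{He07} described these isogenies away from the Eisenstein ideals. The rational torsion, however, is supported at the Eisenstein ideals.

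The closest earlier result is due to Yoo \cite[Theorem 1.2]{Yoo16}. He proved that $J^{pq}$ can have a rational point of prime order $\ell\geq 5$ only if one of the following holds:
\begin{itemize}
\item[(i)] $p\equiv q\equiv 1 \pmod \ell$;
\item[(ii)] $p\equiv 1\pmod \ell$ and $q$ is an $\ell$-th power modulo $p$;
\item[(iii)] $q\equiv 1\pmod \ell$ and $p$ is an $\ell$-th power modulo $q$.
\end{itemize}
He also proved that a point of order $3$ can exist only if $3\mid (p-1)(q-1)$. Conditions (i)--(iii) come from the criterion of Ribet and Yoo for an Eisenstein ideal to be new \cite{Yoo19}; see also \cite{WWE21}.

We determine the whole group. Put
$$
A:=(\Z/pq)^\times\big/\br{\,p+q,\ \ x \text{ with } x^{12}=1\,}
$$
and $C:=C_2\times C_3$, where
$$
C_2:=\begin{cases}
\Z/4\times\Z/2&\text{if $pq$ is odd and } 8\mid(p-1)(q-1),\\
\Z/2\times\Z/2&\text{if } p\equiv q\equiv 3\pmod 4,\\
\Z/2&\text{if } pq\equiv 14\pmod{16},\\
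0&\text{otherwise,}
\end{cases}
$$
and where $C_3:=\Z/3$ if $3\nmid pq$ and $3\mid(p-1)(q-1)$, and $C_3:=0$ otherwise. Put $m=4$ if $\ell=2$ and $m=3$ if $\ell=3$. We call $\ell\in\{2,3\}$ \emph{exceptional} if, for one of the two orderings of $p$ and $q$,
\begin{itemize}
\item $p\equiv 1\pmod{m^2}$ and $q\equiv 1\pmod m$; and
\item $q$ is an $m$-th power modulo $p$, but $p$ is not an $m$-th power modulo $q$.
\end{itemize}
No prime $\ell\geq5$ is exceptional. A subscript $\ell$ denotes the $\ell$-primary part.

\begin{thm}\label{thm:main}
For all distinct primes $p$ and $q$ there is an exact sequence
$$
0\to C\to J^{pq}(\Q)_{\tor}\to A\to 0 .
$$
The $\ell$-primary part of $J^{pq}(\Q)_{\tor}$ is as follows.
\begin{itemize}
\item If $\ell$ is not exceptional, it is isomorphic to $A_\ell\times C_\ell$.
\item If $\ell=3$ is exceptional, it is cyclic of order $3\cdot\#A_3$.
\item If $\ell=2$ is exceptional, then $A_2\simeq\Z/2^e\times A'$ with $e\geq2$ and $\#A'\leq2$, and it is isomorphic to $\Z/2^{e+1}\times A'\times(\Z/2)^2$.
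\end{itemize}
\end{thm}

In particular, Yoo's conditions are sufficient, and they are also the correct conditions for $\ell=2$.

\begin{cor}\label{cor}
For a prime $\ell\neq3$, the Jacobian $J^{pq}$ has a rational point of order $\ell$ if and only if one of \textup{(i)--(iii)} holds. It has a rational point of order $3$ if and only if either $3\nmid pq$ and $3\mid(p-1)(q-1)$, or $pq=3r$ where $r\equiv1\pmod 9$ and $3$ is a cube modulo $r$.
\end{cor}

Most of the work concerns the primes $2$ and $3$. As in \cite{He07,Yoo16}, the starting point is Ribet's description of the character groups of $J^{pq}$. We use it at $p$ and at $q$ simultaneously, and reconstruct the Eisenstein part of the Tate module of $J^{pq}$ from that of $J_0(pq)$. The preprint \cite{N26} is needed only for $\ell=2$, and for $\ell=3$ when $3\mid pq$.

In \S\ref{sec:tate} we set up the two Tate modules, and in \S\ref{sec:modular} we study the points of $J_0(pq)$ that are unramified at $p$ and $q$. The reconstruction is carried out in \S\ref{sec:structure}. We obtain the exact sequence in \S\ref{sec:sequence}, and we compute its class in \S\ref{sec:extension}.

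\subsection{Notation}
We fix a prime $\ell$, and all torsion groups are replaced by their $\ell$-primary parts. Let $G=\mathrm{Gal}(\overline\Q/\Q)$, with inertia and decomposition groups $I_v\subset G_v$ and $\ell$-adic cyclotomic character $\kappa$. We fix a generator of $\Z_\ell(1)$ and use it to trivialize Tate twists. For $v\neq\ell$, let $\tau_v\in I_v$ map to this generator under the tame character. Characters take values in $\QZ$ and are written additively.

Let $n_v$ be the $\ell$-part of the numerator of $\frac{v-1}{12}$. Put $d=\ell$ if $\ell\leq3$ and $p\equiv q\equiv1\pmod m$, and $d=1$ otherwise. Until the end of \S\ref{sec:frob} we order the two primes so that
\begin{equation}\label{eq:order}
n_p\leq n_q;\qquad p=\ell\ \text{ if }\ \ell\mid pq;\qquad p\not\equiv1 \bmod m\ \text{ if }\ \ell\leq3 \text{ and } d=1.
\end{equation}
For $v\in\{p,q\}$ we write $v'$ for the other prime. The letters $\alpha$ and $\beta$ denote the two degeneracy maps.

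\section{The Eisenstein parts of the Tate modules}\label{sec:tate}
Let $H$ and $H'$ be the $\ell$-adic Tate modules of $J_0(pq)$ and $J^{pq}$, localized at $(\ell,\ T_r-r-1: r\nmid \ell pq)$. All Hecke modules below are localized in the same way. Put $V=H\otimes\Q$ and $W=V/H$, and define $V'$ and $W'$ similarly. The Weil pairing $\br{\,,}$ identifies $W$ with $\Hom(H,\QZ)$, and likewise for $W'$. By the Eichler--Shimura relation, the group we want is $R:=(W')^G$.

The Jordan--H\"older factors of $W$ and $W'$ are $\Z/\ell$ and $\mu_\ell$, so $V$ is ordinary at $\ell$. That is, $I_\ell$ acts by $\kappa$ on a $G_\ell$-stable Lagrangian subspace $V^-$, and trivially on $V/V^-$. Put $H^-=H\cap V^-$ and $W^-=V^-/H^-$, and use the same notation for $V'$. Fix $\tau\in I_\ell$ with $\kappa(\tau)=-1$. It acts as an involution with $(-1)$-eigenspace $V^-$.

\subsection{Monodromy}
For $v\mid pq$, let $M_v$ be the character group of $J_0(pq)$ at $v$. It consists of the divisors of degree zero on the set $S_v$ of supersingular points of $X_0(v')_{/\F_v}$. The monodromy pairing is diagonal, with $(s,s)=e_s:=\frac12\#\mathrm{Aut}(s)$. Let $M_v^\vee\supset M_v$ be the dual lattice, so that $\Phi_v=M_v^\vee/M_v$ is the component group.

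By \cite{Gro72} there is a surjection $\rho_v:H\to M_v$. Its adjoint $\rho_v^*$ identifies $M_v^\vee$ with the toric part of $H$. Put $N_v=\rho_v^*\rho_v$. With a suitable sign convention for the Weil pairing, $N_v=\tau_v-1$ for $v\neq\ell$. A point $x\in W$ is killed by $N_v$ if and only if $\rho_vx\in\Phi_v$. This holds for rational points, and $\rho_vx$ is then the image of $x$ in the component group. The points of $\Hom(M_v,\QZ)\subset W$ are called \emph{toric at $v$}. A Frobenius element at $v$ acts on them by $vU_v$.

If $v=\ell$, then by \cite[\S4]{Ra94} an element $\sigma\in I_\ell$ acts as $\sigma_\flat+k(\sigma)N_\ell$. Here $k$ is the Kummer cocycle of $\ell$, and $\sigma_\flat$ is the action on an ordinary $\ell$-divisible group over $\Z_\ell$. The $\ell^i$-torsion of that group is defined over a field generated by $\ell^i$-th roots of units of $\Q_\ell^{\mathrm{nr}}$. Hence $N_\ell$ lies in the span of $G$, both on $V$ and on $H/\ell H$.

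Let $M(v)$ be the character group of $J_0(v)$. Ribet proved that $(\alpha_*,\beta_*):M_v\to M(v)^2$ is surjective, and that its kernel $Y_v$ is the character group of $J^{pq}$ at $v'$, compatibly with the Hecke operators and the monodromy pairings (\cite[Theorems 3.15 and 4.1]{R90}, \cite[Proposition 1]{RT97}). We obtain surjections $\pi_v:H'\to Y_v$ and their adjoints $j_v:M_v^\vee\twoheadrightarrow Y_v^\vee\hookrightarrow H'$. The reduction of $J^{pq}$ at $p$ and $q$ is purely toric, so
$$
j_vM_v^\vee=\ker\pi_v\qquad\text{and}\qquad N_{v'}=j_v\pi_v\ \text{ on } H'.
$$

\subsection{The algebra generated by the Galois group}
Let $E\subset\mathrm{End}(H\oplus H')$ be the $\Z_\ell$-algebra generated by $G$, $N_p$ and $N_q$. Let $\fN$ be the two-sided ideal generated by $N_p$ and $N_q$. The simple $E$-modules have order $\ell$, so $\fN$ is topologically nilpotent. The adjoint of $\xi\in E$ is $\bar\xi=\tr(\xi)-\xi$, where the trace is taken over the Hecke algebra. For $\sigma\in G$ put
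$$
\sigma_0:=1+\tfrac{\kappa(\sigma)-1}{2}(1-\tau).
$$

\begin{lem}\label{lem:gen}
We have $\sigma\equiv\sigma_0\pmod \fN$. The algebra $E$ is generated by $\tau$, $N_p$ and $N_q$.
\end{lem}
\begin{proof}
A finite quotient $Z$ of the module $E/\fN$ is unramified outside $\ell$ and finite flat over $\Z_\ell^{\mathrm{nr}}$. If $\ell$ is odd, then $Z$ is the sum of a constant and a $\mu$-type module \cite[I.4.5]{M77}, which gives the congruence.

Let $\ell=2$. Then $G$ acts on $Z$ through a $2$-group. Every quadratic field unramified outside $2$ is ramified at $2$, so $I_2$ surjects onto this group. Hence $G$ acts by $\kappa$ on the connected part $Z^0$ and trivially on $Z/Z^0$. By flatness, the Kummer class of the cocycle $\sigma\mapsto\sigma-1\in Z^0$ comes from $\Z^\times=\{\pm1\}$. So $\sigma-1=\frac{\kappa(\sigma)-1}{2}z$ for some $z\in Z^0$, and $\sigma=\tau$ gives $z=1-\tau$.

If $E'$ is the subalgebra generated by $\tau,N_p,N_q$, then $E=E'+\fN$. By induction $E=E'+\fN^i$ for all $i$, so $E=E'$.
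\end{proof}

Thus a point is rational if and only if it is killed by $\tau-1$, $N_p$ and $N_q$. Put $a_v=\tr(\tau N_v)\in\fN$. This Hecke operator acts on $M_v^\vee$ as $\rho_v\tau\rho_v^*$. In particular, $N_v\tau t=a_vt$ if $t$ is toric at $v$.

\begin{lem}\label{lem:sign}
There is an element $\varepsilon$ of the Hecke algebra over $\Q_\ell$ with $\varepsilon^2=1$ such that $j_q\rho_q-\varepsilon j_p\rho_p:V\to V'$ is $E$-linear, and
$$
\pi_p\,\xi\, j_q=-\varepsilon\,\rho_p\,\bar\xi\,\rho_q^*\qquad\text{for all }\xi\in E.
$$
\end{lem}
\begin{proof}
We work over $\overline\Q_\ell$. All the maps in question vanish on the old eigenspaces. On a new eigenspace $M_p$ and $M_q$ are lines, and we choose a unit vector in each. We identify the planes $V$ and $V'$ by a $G$-equivariant isometry.

Write $\rho_v=\br{u_v,\cdot}$, so that $N_v=\br{u_v,\cdot}u_v$. The operator $N_v$ determines $u_v$ up to sign. After changing the sign of the isometry we therefore have $\pi_q=\br{u_p,\cdot}$ and $\pi_p=\varepsilon\br{u_q,\cdot}$, where $\varepsilon=\pm1$ does not depend on the choices. The two assertions become
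$$
\br{u_q,z}u_p-\br{u_p,z}u_q=\br{u_q,u_p}z\qquad\text{and}\qquad \br{u_q,\xi u_p}=-\br{u_p,\bar\xi u_q}.\qedhere
$$
\end{proof}

\section{Unramified points on $J_0(pq)$}\label{sec:modular}
Put $M=M_p\oplus M_q$, $Y=Y_p\oplus Y_q$ and $\iota=(\rho_p,\rho_q)$. Let
$$
U:=W[\fN],\qquad \cC:=W^G,\qquad \Sigma:=\{x\in W^-:N_px=N_qx=0\},
$$
and let $\widetilde U\subset V$ and $\widetilde\Sigma\subset V^-$ be the inverse images of $U$ and $\Sigma$. Then $\widetilde U$ is the set of $z$ with $\iota z,\iota\tau z\in M^\vee$, and $1-\tau$ embeds $U/\cC$ in $\Sigma$. By \cite{Oh14,N26}, $\cC$ is the cuspidal group. Below, $\ker\iota$ is taken in $W$.

\subsection{The Shimura subgroup}
The Shimura subgroup consists of the characters $(\chi_p,\chi_q)$ of $\F_p^\times\times\F_q^\times$ that vanish on the lower right entries of the torsion elements of $\Gamma_0(pq)$. For odd $\ell$, the first assertion below is Vatsal's theorem \cite{Va05}. The use of \'etale isogenies goes back to Stevens \cite{St89}.

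\begin{lem}\label{lem:shimura}
The group $\Sigma$ is contained in the Shimura subgroup, with equality if $\ell\nmid pq$. For $x=(\chi_p,\chi_q)\in\Sigma$, the order of $\chi_v$ divides that of $\rho_vx$. In particular $W^-\cap\ker\iota=0$.
\end{lem}
\begin{proof}
A point $x\in\Sigma$ generates a $\mu$-type subgroup, so it defines an isogeny $B\to J_0(pq)$ with constant kernel. The Tate module of $B$ contains $H^-$. Hence the isogeny is \'etale on N\'eron models, also at $\ell$. Embed $X_0(pq)$ by means of the cusp $\infty$. The $\Z[[t]]$-point given by the Tate curve then lifts to the N\'eron model of $B$. So, on the induced covering of $X_0(pq)$, every function integral over $\Z[j]$ has integral Fourier coefficients.

A modular function on a subgroup of finite index in $\SL_2(\Z)$ with integral coefficients and poles only at the cusps is invariant under a congruence subgroup \cite{CDT25}. Our covering is unramified at the cusps, so it is dominated by $X_1(pq)$ by Wohlfahrt's level theorem. Conversely, if $\ell\nmid pq$, an \'etale subcovering of $X_1(pq)\to X_0(pq)$ is \'etale over $\Z_\ell$ by purity. It therefore comes from a $\mu$-type subgroup of $W^-$.

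Finally, $\rho_vx$ records the monodromy of the covering around the supersingular annuli, and the Igusa covering is totally ramified at the supersingular points.
\end{proof}

\subsection{The cusps}\label{sec:cusps}
Let $\delta_v\in\Phi_v$ be the image of $(0)-(\infty)$. It is the class of the linear form $(s,\cdot)$ for any $s\in S_v$. From the pairing and the mass formula $\sum 1/e_s=\frac{(v-1)(v'+1)}{12}$, the order of $\delta_v$ is the $\ell$-part of $\mathrm{lcm}(e_s)\frac{(v-1)(v'+1)}{12}$. Moreover $\Phi_v/\br{\delta_v}$ is a quotient of $(\bigoplus_s\Z/e_s)/(1,\dots,1)$. The points with $\ell\mid e_s$ are reductions of elliptic points of order $\ell$. There are two of them if $\ell\leq3$, $v\equiv-1$ and $v'\equiv1\pmod m$, and then $\#\Phi_v/\br{\delta_v}\leq\ell$. Otherwise there is at most one, and $\Phi_v=\br{\delta_v}$.

For square-free $N$, let $c_N$ be the class of $\prod_{r\mid N}(1-w_r)(\infty)$. If $N$ is not prime, its order is the numerator of $\frac1{24}\prod_{r\mid N}(r-1)$ \cite{Yoo16b}. Put $c=c_{pq}$.

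\begin{lem}\label{lem:cusp}
If $\ell\nmid pq$, then $\cC\cap\ker\iota=\br c$. At most $dn_p$ points of $\br c$ are toric at $p$.
\end{lem}
\begin{proof}
The cuspidal divisors of degree zero on every component modulo $p$ and modulo $q$ are the multiples of $c$. So, by symmetry, it suffices to find a principal cuspidal divisor with coefficients in $\Z_\ell$ that has degree zero on the components modulo $q$, and degree $k\frac{(p-1)(q+1)}{12}$ on a component modulo $p$, where $k=\mathrm{lcm}_{S_p}(e_s)$. The divisor of
$$
\left(\frac{\eta(pz)}{\eta(z)}\right)^{2k}\left(\frac{\eta(z)\eta(pqz)}{\eta(pz)\eta(qz)}\right)^{i}
$$
has these degrees, and its coefficient at $\infty$ is $\frac{p-1}{24}(2k+i(q-1))$. This is $\ell$-integral for $i=0$, unless $\ell\leq3$ and $p\equiv q\equiv-1\pmod m$. In that case we choose $i$ to make it so. A power of this function prime to $\ell$ then lies on $X_0(pq)$ \cite[Proposition 3.2.1]{Li75}.

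The restriction of $c$ to a component $X_0(q)$ modulo $p$ has order $n_q$. By (\ref{eq:order}), the order of $c$ is $dn_pn_q$. This gives the second assertion.
\end{proof}

\subsection{Old points}
Let $\Sigma(v)$ be the Shimura subgroup of $J_0(v)$. It is the group of characters of $\F_v^\times$ trivial on the $12$-torsion, and $\alpha^*=\beta^*$ embeds it in $\Sigma$. Let $\T$ be the Hecke algebra of level $v$ and $I$ its Eisenstein ideal. We use the following results of Mazur \cite[Theorems 1 and 2, and II.9.7, II.17.10, II.18.9--10]{M77}:
\begin{itemize}
\item the rational torsion maps isomorphically onto $M(v)^\vee/M(v)\simeq\Z/n_v$, and $\Sigma(v)$ is the maximal $\mu$-type subgroup;
\item $\T/I\simeq\Z/n_v$, $U_v=1$ in $\T$, and $I$ is generated by $T_r-r-1$ for a suitable $r\nmid\ell pq$;
\item $I/I^2\simeq(\F_v^\times/\F_v^\times[12])\otimes\Z_\ell$, where $T_r-r-1$ corresponds to $r^{(r-1)/2}$ for odd $r$.
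\end{itemize}
By Lemma \ref{lem:gen}, $I$ is generated by the traces of the words in $\tau$ and $N_v$ that involve $N_v$. So $I=(a_v)$, and comparing indices gives $IM(v)^\vee=M(v)$.

There are $n_v$ toric points of $J_0(v)$ killed by $a_v$, and only $0$ among them is rational. Hence for each $\chi\in\Sigma(v)$ there is a unique such point $g_\chi:M(v)\to\QZ$ with $(1-\tau)g_\chi=\chi$. If $n_v>1$, all $e_s$ are prime to $\ell$, and $\partial=\alpha_*-\beta_*$ maps $M_v^\vee$ to $M(v)$. We put
$$
\varphi_\chi:=g_\chi\circ\partial\in\Hom(M_v^\vee/Y_v,\QZ),\qquad t_\chi:=\varphi_\chi\circ\rho_v=\alpha^*g_\chi-\beta^*g_\chi\in W,
$$
with $\varphi_0=0$ in all cases.

\begin{lem}\label{lem:old}
\begin{enumerate}
\item The map $\chi\mapsto t_\chi$ is an isomorphism from $\Sigma(v)$ onto the group of rational points in $\Hom(M_v/Y_v,\QZ)$.
\item For $u\in M(v)^\vee$, the value $\varphi_\chi(\alpha^*u)=-\varphi_\chi(\beta^*u)$ depends only on $\deg u\in\Z/n_v$. If $v'$ is odd and $\deg u=1$, it is a unit multiple of $\frac{v'-1}{2}\chi(v')$.
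\item Let $z\in\widetilde U$ be the class of the modular symbol $\{\infty,b\}$. Then $\varphi_\chi(\rho_v(1+\tau)z)$ equals $\chi(v')$ for $b=1/p$ and $b=1/q$, and equals $0$ for $b=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) A point of $\Hom(M_v/Y_v,\QZ)$ is uniquely of the form $\alpha^*g_1+\beta^*g_2$ with $g_1,g_2$ toric. It is rational if and only if $a_vg_i=0$ and $(1-\tau)(g_1+g_2)=0$. The last condition means $g_2=-g_1$.

(2) We have $\partial\alpha^*=-\partial\beta^*=v'+1-T_{v'}$. If $\deg u=1$, then $u$ generates $M(v)^\vee$. So $\eta\mapsto g_\chi(\eta u)$ is a character of $I/I^2$ of the same order as $\chi$.

(3) The class $\partial z=\{v'b,b\}$ is integral, so the value is $\br{(1-\tau)g_\chi,\partial z}=\chi(\{v'b,b\})$. This is $\chi$ of the lower right entry of an element of $\Gamma_0(v)$ carrying $v'b$ to $b$.
\end{proof}

\section{The structure of the Tate module of $J^{pq}$}\label{sec:structure}
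\subsection{Congruence coverings}
Write $\cX^{pq}(\mathbb C)=\Gamma\backslash\mathbb H$, where $\Gamma$ is the group of norm one units of the maximal order. Consider the characters
$$
\omega_4:\Gamma\to\SL_2(\Z/4)\to\Z/4,\qquad \omega_3:\Gamma\to\SL_2(\F_3)\to\Z/3,\qquad \nu_v:\Gamma\to\mu_{v+1}(\F_{v^2})\to\Z/2 .
$$
They are defined when $2\nmid pq$, when $3\nmid pq$, and for odd $v\mid pq$, respectively, and they are independent by strong approximation. The $\nu_v$ come from the coverings studied in \cite{Sk05}.

\begin{lem}\label{lem:cong}
The group $R$ has a subgroup isomorphic to $C_\ell$ whose points vanish on $j_pM_p$ and $j_qM_q$. If $d>1$, this subgroup contains a point $Q$ of order $m$ that is toric at $p$, such that $P:=\frac m\ell Q$ is also toric at $q$ and $P\notin W'^-$.
\end{lem}
\begin{proof}
By Shimura's reciprocity law, $\sigma\in G$ acts on congruence characters through conjugation by an adelic unit of reduced norm $\sigma|_{\mu_\infty}^{\pm1}$. This multiplies $\omega_m$ by $\kappa(\sigma)$ and fixes $\nu_v$. So a combination of these characters that vanishes on the torsion of $\Gamma$ is a rational point in $H^1(\cX^{pq}_{\overline\Q},\QZ(1))$.

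The group $\Gamma$ has an element of order $m$ if and only if neither $p$ nor $q$ is $1$ modulo $m$. We have $\omega_4(-1)=2$, and $\nu_v(-1)\neq0$ exactly when $v\equiv1\pmod4$. On an element of order $4$, $\omega_4$ is odd and $\nu_v$ equals $\frac{v+1}4$. This gives the group $C_\ell$.

The toric part of $H'$ at $v$ is generated by the vanishing cycles. We use the \v Cerednik--Drinfeld uniformization with level structure \cite{BC91}. The pull-back of any of our coverings to the $v$-adic upper half plane is invariant under $\SL_2(\Q_v)$. So it has the same monodromy around all the annuli, oriented from even to odd vertices. This says that the point vanishes on $j_{v'}M_{v'}$.

If the covering has level prime to $v$, it is given by the same character of the uniformizing group, which lies in the definite algebra of discriminant $v'$. The point is toric at $v$ if this character vanishes on the vertex stabilizers. For $d>1$ these stabilizers have no elements of order $m$, so we may take $Q=\omega_3$ or $Q=\omega_4+\nu_q$.

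Over an ordinary residue disc at $\ell$, the covering defined by $P$ extracts an $\ell$-th root of the Serre--Tate parameter. It is therefore not \'etale over $\Z_\ell^{\mathrm{nr}}$, and $P\notin W'^-$.
\end{proof}

If $d=1$, we put $P=0$.

\subsection{Lowering the level}
Put $Y^0=\rho_p(E\rho_q^*M_q^\vee)\subset Y_p$. Let $D\supset D^{\old}$ be the annihilators of $Y^0$ and $Y_p$ in $\Hom(M_p,\QZ)$. Thus $D$ is the group of points $t$ toric at $p$ with $\rho_q(Et)=0$. The next lemma is modelled on the numerical comparison of deformation rings with Hecke algebras in \cite{CE05}.

\begin{lem}\label{lem:lower}
We have $M_p=\rho_pH^-+Y^0$ and $[Y_p:Y^0]\leq d$. If $[Y_p:Y^0]=\ell$, then multiplication by $n_p$ maps $D[a_p]$ into $\br c$, with kernel $D^{\old}[a_p]$.
\end{lem}
\begin{proof}
Lemma \ref{lem:shimura} gives $D\cap W^-=0$, which is dual to the first assertion. If $p=\ell$, then $D\subset W^-$, so $D=0$. We may therefore assume $\ell\nmid pq$.

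Put $K=D/D^{\old}$, which is dual to $Y_p/Y^0$. Since $a_p$ is surjective on $D^{\old}$, we have $K[a_p]=D[a_p]/D^{\old}[a_p]$. The group $D[a_p]$ lies in $U$, and $1-\tau$ maps it to the part of $\Sigma$ with $\chi_q=0$. By (\ref{eq:order}) this part is $\Sigma(p)=(1-\tau)D^{\old}[a_p]$. Hence $D[a_p]=D^{\old}[a_p]+D^G$. By Lemma \ref{lem:cusp}, $D^G$ is a subgroup of $\br c$ of order at most $dn_p$. By Lemma \ref{lem:old}(1), it meets $D^{\old}$ in a group of order $n_p$. So $\#K[a_p]\leq d$, and all the assertions follow once we know that $K=K[a_p]$.

Suppose not. Then $d=\ell$, a generator $t_0$ of $D^G$ has order $k=\ell n_p$, and $t_0=a_pt$ for some $t\in D$. The point $s=(\tau-1)t\in W^-$ satisfies $N_ps=t_0$ and $N_qs=0$. So $\sigma\mapsto\kappa(\sigma)^{-1}\sigma s-s$ is a cocycle with values in $\br{t_0}(-1)\simeq\Z/k(-1)$, and it sends $\tau_p$ to a generator. It is unramified outside $p\ell$. It vanishes on $G_\ell$, because $\br{t_0}\cap W^-=0$.

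Let $b$ be the $\ell$-part of $24$, so that $\Z/b(-1)\simeq\mu_b$. The obstruction to lifting our class to $\Z/bk(-1)$ lies in the Brauer group of $\Q$. It vanishes at $\ell$ and at the unramified primes. It vanishes at $\infty$, where complex conjugation acts by $-1$. Hence it vanishes at $p$. A local lift sends $\tau_p$ to a generator of $\Z/bk(-1)$, which forces $p^2\equiv1\pmod{bk}$. But $bk$ is $\ell$ times the $\ell$-part of $p^2-1$, a contradiction.
\end{proof}

\subsection{Generators of $H'$}
Let $L\subset H'$ be the $E$-submodule generated by $j_pM_p^\vee$ and $j_qM_q^\vee$.

\begin{prop}\label{prop:lattice}
The module $L$ is the kernel of $P:H'\to\QZ$, and $H'=L+H'^-$. Moreover $\varepsilon Y_p=Y_p$.
\end{prop}
\begin{proof}
We have $\ker\pi_p\subset L\subset\ker P$, and $\varepsilon Y^0\subset\pi_pL$ by Lemma \ref{lem:sign}. Since $\varepsilon$ preserves volumes, $[Y_p:\varepsilon Y^0]=[Y_p:Y^0]\leq d$. As $\ker P$ has index $d$, we get $L=\ker P$, $\pi_pL=\varepsilon Y^0$ and $[Y_p:Y^0]=d$. This finishes the case $d=1$.

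Let $d>1$. Then $H'=L+H'^-$ because $P\notin W'^-$. Let $Z$ be the image of $\varepsilon j_pM_p^\vee$ in $W'$. Since $\varepsilon\pi_pL\subset M_p$, the points of $Z$ vanish on $L$. So $Z\subset\br P$.

The group $\Phi_p$ is cyclic of order $\frac m\ell n_p$, and $\Sigma$ has an element whose component $\chi_p$ has this order. By Lemmas \ref{lem:shimura} and \ref{lem:lower} we get $M_p^\vee=\rho_p\widetilde\Sigma+Y^0$. Now $\varepsilon j_pY^0\subset j_pY_p\subset H'$. For $z\in\widetilde\Sigma$, Lemma \ref{lem:sign} gives $\varepsilon j_p\rho_pz\in j_q\rho_qz+V'^-$. Hence $Z\subset W'^-$, and so $Z=0$. As $j_pM_p^\vee$ is saturated in $H'$, the involution $\varepsilon$ preserves $Y_p^\vee$, and therefore $Y_p$.
\end{proof}

If $d=1$, we now replace $(\pi_p,j_p)$ by $(\varepsilon\pi_p,\varepsilon j_p)$. If $d>1$, the proof is symmetric in $p$ and $q$, so $\varepsilon Y_q=Y_q$, and we modify $(\pi_q,j_q)$ instead. In both cases Lemma \ref{lem:sign} then holds with $\varepsilon=1$. Lemma \ref{lem:cong} remains true for $d=1$, since $M_p=Y_p$ when $\ell\leq3$. For $d>1$ it remains true for $Q$ and $P$, which is all we use. Define
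$$
j:M^\vee\to H',\qquad j(u_p,u_q)=j_qu_q-j_pu_p .
$$
Then $j\iota:V\to V'$ is $E$-linear, $L=jM^\vee+\tau jM^\vee$, and $\fN H'=jY+\tau jY$.

\begin{prop}\label{prop:model}
The map $x\mapsto x\circ j$ identifies $R/\br P$ with the group $\cR$ of characters of $M^\vee$ that vanish on $Y+\iota(1+\tau)\widetilde U$. Moreover $j$ induces $M^\vee/\iota\widetilde\Sigma\simeq H'/H'^-$.
\end{prop}
\begin{proof}
Consider the complex
$$
0\to V\to (M\otimes\Q)^2\to V'\to0,\qquad z\mapsto(-\iota\tau z,\iota z),\qquad (u,u')\mapsto ju+\tau ju' .
$$
The first map is injective, since no nonzero submodule of $V$ is killed by $\fN$. The second is surjective. The complex is exact by counting dimensions. Hence $L=(M^\vee)^2/\widetilde U$.

A character of $H'$ is a rational point if and only if it vanishes on $\fN H'$ and $(1+\tau)H'$. Both groups lie in $L$, and $(1+\tau)H'=(1+\tau)L$ by Proposition \ref{prop:lattice}. The first assertion follows. For the second, $j$ is onto $H'/H'^-$ by the same proposition. By exactness, $(1+\tau)ju=0$ if and only if $u\in\iota V^-$.
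\end{proof}

\section{The exact sequence}\label{sec:sequence}
The character group of $A_\ell$ is
$$
\widehat A=\{(\chi_p,\chi_q)\in\Sigma(p)\times\Sigma(q):\chi_p(q)+\chi_q(p)=0\}.
$$

\begin{thm}\label{thm:sequence}
There is an exact sequence $0\to R_0\to R\to\widehat A\to0$ with $R_0\simeq C_\ell$. It splits if $d=1$. If $d>1$, then $Q\in R_0$, and $(\chi_p,\chi_q)\mapsto(\varphi_{\chi_p},\varphi_{\chi_q})$ is a section of $\cR\to\widehat A$.
\end{thm}
\begin{proof}
\emph{Step 1: a map $\cR\to\Sigma(p)\times\Sigma(q)$.}
Let $(\varphi_p,\varphi_q)\in\cR$, and put $t_v=\varphi_v\rho_v\in W$. The point $t_v$ comes from the torus of $J_0(v)^2$, so $\rho_{v'}(Et_v)=0$. The sum $t_p+t_q$ is fixed by $\tau$. Hence $(1-\tau)t_p=-(1-\tau)t_q$ lies in $W^-\cap\ker\iota=0$, and each $t_v$ is rational. By Lemma \ref{lem:old}(1),
$$
\varphi_v=\varphi_{\chi_v}+\theta_v\qquad\text{with }\chi_v\in\Sigma(v)\text{ and }\theta_v\in\Hom(\Phi_v,\QZ).
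$$
Let $R_0$ be the kernel of the resulting map $R\to\Sigma(p)\times\Sigma(q)$.

Conversely, any pair of this form vanishes on $\iota(1+\tau)H$, and so induces a character of $U$ that is trivial on $\Sigma$. Put $\omega=\chi_p(q)+\chi_q(p)$. By Lemma \ref{lem:old}(3), this character is trivial on $\cC$ if and only if
\begin{equation}\label{eq:cusps}
\omega+2\theta_p(\delta_p)=\omega+2\theta_q(\delta_q)=2\theta_p(\delta_p)+2\theta_q(\delta_q)=0 .
\end{equation}

\emph{Step 2: the image lies in $\widehat A$.}
By (\ref{eq:cusps}) we have $2\omega=0$. Suppose $\omega\neq0$. Then $\ell=2$, $n_q>1$, and $\theta:=\theta_q(\delta_q)$ has order $4$. The character $\varphi_q$ factors through $j_q$, so it vanishes on $\alpha^*u$ and $\beta^*u$ for $u\in M(q)^\vee$ of degree one. Thus
$$
(p+1)\theta\pm\varphi_{\chi_q}(\alpha^*u)=0
$$
for both signs. If $p=2$, this gives $6\theta=0$, which is absurd. If $p$ is odd, then $\frac{p-1}2\chi_p=0$, so Lemma \ref{lem:old}(2) gives $\frac{p+1}2\omega=\frac{p-1}2\omega$. This is also absurd.

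\emph{Step 3: if $n_q>1$ or $d>1$, then $(1-\tau)U\subset2\Sigma+\Sigma(p)+\Sigma(q)$.}
We may assume $\ell=2$, so that $q\equiv1\pmod4$. Let $x\in U$, and write $s=(1-\tau)x=(\chi_p,\chi_q)$. There are three cases.

If $p=2$, then $\Sigma=\Sigma(q)$.

Let $p\equiv3\pmod4$. Complex conjugation acts on $U$ as $\tau$, so $s$ vanishes on the anti-invariant homology classes. A matrix in $\Gamma_0(pq)$ with equal diagonal entries, congruent to $-1$ modulo $p$ and to $1$ modulo $q$, gives such a class. Hence $\chi_p=0$ and $\chi_q$ is even, which means $s\in2\Sigma$.

Let $d=2$. The image of $Q$ in $\cR$ is the quadratic character of $\Phi_p\simeq\Z/2n_p$, and it vanishes on $\rho_p(1+\tau)x=2\rho_px-\rho_ps$. So $n_p\chi_p=0$ by Lemma \ref{lem:shimura}, that is, $\chi_p(\sqrt{-1})=0$. Since $s$ vanishes on elliptic elements, also $\chi_q(\sqrt{-1})=0$. Thus $s\in\Sigma(p)+\Sigma(q)$.

\emph{Step 4: $\cR\to\widehat A$ has a section.}
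We may assume $n_q>1$. By Step 3, $U$ is generated by $\cC$, $\Sigma$ and the points $\alpha^*g_\chi$. Such a point has a toric lift $z$ with $\iota(1+\tau)z\in\alpha^*M(v)^\vee$. So a pair satisfying (\ref{eq:cusps}) belongs to $\cR$ as soon as each $\varphi_v$ vanishes on $\alpha^*M(v)^\vee$. This condition is also necessary, as in Step 2.

Let $(\chi_p,\chi_q)\in\widehat A$, and take $\theta_p=\theta_q=0$. If $\ell$ is odd, then $U=\cC+\Sigma$ and there is nothing to check. If $\ell=2$ and $pq$ is odd, then $\frac{v'-1}2\chi_v(v')=-\frac{v'-1}2\chi_{v'}(v)=0$, and Lemma \ref{lem:old}(2) applies.

If $\ell=p=2$, then $\Phi_2=0$ and $\Phi_q\simeq\Z/n_q$. Since $2U\subset\cC+\Sigma$, we have $2\varphi_{\chi_q}(\alpha^*u)=0$. As $\alpha$ has degree $3$, exactly one $\theta_q$ with $2\theta_q=0$ makes $\varphi_{\chi_q}+\theta_q$ vanish on $\alpha^*M(q)^\vee$. So $R\simeq\widehat A$ in this case.

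\emph{Step 5: the kernel.}
The group $R_0/\br P$ is dual to $(\Phi_p\times\Phi_q)/\iota(1+\tau)U$. This is a quotient of $\prod_v\Phi_v/\br{2\delta_v}$, whose order is bounded by \S\ref{sec:cusps}.

For $d=1$ the bound is $\#C_\ell$, except when $\ell=p=2$ and $q\equiv1\pmod8$, where $R_0=0$ by Step 4. So $R_0\simeq C_\ell$ by Lemma \ref{lem:cong}. For $d=3$ the bound is $1$, so $R_0=\br P$. For $d=2$, Step 3 shows that $(1+\tau)U\subset2U+\Sigma(p)+\Sigma(q)$ maps into $2\Phi_p\times2\Phi_q$. Hence $R_0/\br P\simeq(\Z/2)^2$. Since $Q\in R_0$ has order $4$, we get $R_0\simeq\Z/4\times\Z/2$.
\end{proof}

\section{The extension class}\label{sec:extension}
In \S\S\ref{sec:norm}--\ref{sec:frob} we assume $d>1$. We regard Dirichlet characters as characters of $G$. Define $\lambda,\lambda'\in\Z/m$ by
$$
q^{(p-1)/m}\equiv\zeta^{\lambda}\ \text{ at } p,\qquad p^{(q-1)/m}\equiv\zeta^{\lambda'}\ \text{ at } q,
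$$
where $\zeta$ is our generator of $\mu_m$. Then $\chi_p(q)=\lambda\chi_p(\tau_p)$ and $\chi_q(p)=\lambda'\chi_q(\tau_q)$ for characters killed by $m$.

\subsection{A normalization}\label{sec:norm}
\begin{lem}\label{lem:norm}
There is an embedding $\br c\subset\QZ$ under which $t_\chi=\chi(\tau_v)$ for $v=p,q$ and all $\chi\in\Sigma(v)$.
\end{lem}
\begin{proof}
We treat $v=p$. The argument, including its signs, is the same for $q$. By Lemma \ref{lem:cusp} we can write $t_\chi=k\frac{q-1}2c$. Choose a prime $r\nmid pq$ congruent to $-1$ modulo a high power of $\ell$. At level $pr$ we likewise have $\alpha^*g_\chi-\beta^*g_\chi=k'\frac{r-1}2c_{pr}$. Applying $\alpha^*-\beta^*$ to both equations gives $(k-k')\frac{(q-1)(r-1)}2c_{pqr}=0$. So $k\equiv k'\pmod{n_p}$.

On the component of $X_0(pr)_{/\F_r}$ through $\infty$, the map $\alpha$ is the identity and $\beta$ is the Frobenius morphism. Since $\mathrm{Frob}_r$ acts on $g_\chi$ as $\tau$, restriction to this component gives $(1+\tau)g_\chi=-kc_p$. As $g_\chi$ is toric, $\chi=(1-\tau)g_\chi$ and $kc_p$ have the same monodromy around the supersingular annuli of $X_0(p)$.

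For $\chi$ this monodromy is $\pm\chi(\tau_p)$, because the Igusa covering extracts a $(p-1)$-st root of the Hasse invariant. For $c_p$ it is $\pm\frac{12}{p-1}$, because $\Delta(pz)/\Delta(z)$ has divisor $(p-1)((\infty)-(0))$ and slope $\pm12$ on each annulus. The signs do not depend on $p$. So we may send $c$ to $\pm\frac{24}{(p-1)(q-1)}$.
\end{proof}

\subsection{The Atkin--Lehner involution}
Let $w=U_p$. It acts on $M_p$ through the Frobenius permutation of $S_p$, and on $H'$ through the Atkin--Lehner involution of $\cX^{pq}$ at $p$. Since $w=1$ on $M(p)$, we have $(w-1)M_p\subset Y_p$.

\begin{lem}\label{lem:AL}
Let $x\in R$ and $s\in W'^-[\fN]$ satisfy $wx-x\in\br P$ and $ws=s$. Suppose that $y=x+s$ is toric at $q$, and regard it as a character of $Y_p$. Then $y$ vanishes on $(w-1)M_p$.
\end{lem}
\begin{proof}
If $\ell=3$, then $w=1$ on $M_p$, because Frobenius at $p$ acts trivially on $\Z/3$ and $\mu_3$. Let $\ell=2$.

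Let $X$ be either $\cX^{pq}$ or its double covering defined by $P$, and let $\tilde w$ be an involution of $X$ lifting $w$. Suppose that the pull-back of $x$ to $X$ is $\tilde w$-invariant. For geometric cohomology with coefficients in $\Q_2/\Z_2(1)$, the quotient stack gives an exact sequence
$$
0\to\Z/2\to H^1([X/\tilde w])\to H^1(X)^{\tilde w}\to0 .
$$
By the Eichler--Shimura relation, $T_r-r-1=\mathrm{Frob}_r^{-1}(\mathrm{Frob}_r-1)(\mathrm{Frob}_r-r)$ on the middle group for $r\nmid2pq$. This operator kills the lifts of $x$ and of $s$. So it kills a lift $\bar y$ of $y$.

As $y$ is toric, $\bar y$ comes from an equivariant class on the dual graph of $X$ at $q$. Represent this class by a function $f$ on the edges and a function $g$ on the vertices, such that $\tilde wf-f$ is the coboundary of $g$ and $g+\tilde wg=0$. The class of $g$ modulo $\tilde w-1$ is killed by all $T_r-r-1$.

First take the double covering, on which $x$ is invariant. Its even vertices are the double cosets of the definite algebra of discriminant $p$, with level $\ker(\mathrm{GL}_2(\Z_2)\to S_3\to\Z/2)$ at $2$. An embedding of $\Z[\sqrt{-p}]$ in a maximal order maps $\Pic(\Z[2\sqrt{-p}])$ to this set. On the image, the deck transformation is induced by the nontrivial class in the kernel of $\Pic(\Z[2\sqrt{-p}])\to\Pic(\Z[\sqrt{-p}])$. One of the two lifts $\tilde w$ fixes the image pointwise, and we choose this lift. Then $g$ takes values in $\Z/2$ on the image.

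Let $r=\mathfrak r\bar{\mathfrak r}$ split in $\Q(\sqrt{-p})$. Among the $r+1$ neighbours of a class $\mathfrak a$, the element $\sqrt{-p}$ fixes $\mathfrak a\mathfrak r^{\pm1}$ and permutes the others in pairs. Hence $g(\mathfrak a\mathfrak r)+g(\mathfrak a\mathfrak r^{-1})=(r+1)g(\mathfrak a)=0$, and $g$ is invariant under squares. Both orders have two genera, so the deck transformation is given by a square.

The deck translate of $\bar y$ differs from $\bar y$ by an element of $\Z/2$, and $g$ detects this element. So $\bar y$ is deck-invariant, and it descends to $[\cX^{pq}/w]$. Therefore $y$ differs from a $w$-invariant point by a multiple of $P$, and $wx=x$.

Now we may take $X=\cX^{pq}$. After localization, $w$ acts trivially on the module $B$ of divisors on the vertices. So $g$ is a character of $B$ that vanishes on $IB=M(p)^2$. For $u\in M_p$, the value $y((w-1)u)$ is the value of $g$ on the boundary of $u$. This boundary lies in $M(p)^2$.
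\end{proof}

\subsection{The Frobenius relation}\label{sec:frob}
\begin{prop}\label{prop:ext}
Let $(\chi_p,\chi_q)\in\widehat A[m]$, and let $x\in R$ map to $(\varphi_{\chi_p},\varphi_{\chi_q})\in\cR$. Then $mx\in\br P$ is zero if and only if
$$
\lambda'\chi_p(\tau_p)+\lambda\chi_q(\tau_q)=0 .
$$
\end{prop}
\begin{proof}
Write $t_v=t_{\chi_v}\in\br c[m]$.

\emph{Step 1: we make $x$ toric at $q$.}
Since $n_p\leq n_q$, there is $\chi'\in\Sigma(q)$ with $t_{\chi'}=t_p$. The character $(-\varphi_{\chi_p},\varphi_{\chi'})$ of $M^\vee/Y$ vanishes on $\iota H^-$. Both $\chi_p$ and $\chi'$ are killed by $n_p$, so by Lemma \ref{lem:old}(2) it also vanishes on the images of the old lifts of $\Sigma(p)$ and $\Sigma(q)$. For $\ell=3$ these elements generate $\iota\widetilde\Sigma$. For $\ell=2$ they generate a subgroup of index $2$, and we add the quadratic character of $\Phi_q$ if necessary.

By Proposition \ref{prop:model} we obtain $s\in W'^-[\fN]$ with $ms=0$. The point $y=x+s$ vanishes on $j_pM_p^\vee$, so it is a character of $Y_p$. The characters $\varphi_\chi$ are $w$-invariant, so Lemma \ref{lem:AL} applies to $y$.

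\emph{Step 2: we pass to $J_0(pq)$.}
The character $y$ vanishes on $a_pY_p=Y_p\cap a_pM_p$. Extend it to a character $X$ of $M_p/a_pM_p$. Thus $X\in W$ is toric at $p$, and $wX=X$ by Lemma \ref{lem:AL}. If $F$ is a Frobenius element at $p$, then $FX=pX$.

Since $my=mx$ vanishes on $\pi_pL=Y^0$, we have $mX\in D[a_p]$. The $\ell$-part of $p-1$ is $mn_p$. So Lemma \ref{lem:lower} shows that $(F-1)X=(p-1)X$ lies in $\br c$, and that it vanishes if and only if $mx=0$.

\emph{Step 3: the Galois action on $X$.}
We have $N_pX=N_p\tau X=0$. By Lemma \ref{lem:sign}, $X\rho_p\xi\rho_q^*=-y\bar\xi j_q$ for $\xi\in E$. Since $x\circ\tau=-x$ and $s\circ\tau=s$, this gives
$$
N_qX=t_p+t_q,\qquad N_q\tau X=t_p-t_q .
$$
Let $G$ act on $\Lambda=\Z_\ell[\tau]/(\tau^2-1)$ through $\sigma\mapsto\sigma_0$, and let $e_\pm:\Lambda\to\Z_\ell$ send $\tau$ to $\pm1$. Put $h_\sigma(\xi)=\sigma\sigma_0^{-1}\xi X-\xi X$. By Lemma \ref{lem:gen}, $h$ is a cocycle with values in $\Hom(\Lambda,\br c[m])$. It is unramified outside $q\ell$, and $h_{\tau_q}=e_+t_p+e_-t_q$. It vanishes on $I_\ell$, because $\br c\cap W^-=0$.

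Let $\psi:G\to\Z/m$ be the character of conductor $q$ with $\psi(\tau_q)=1$. Let $m_1$ be the order of $t_q$. Then $q\equiv1\pmod{mm_1}$, so $q$ has an $m_1$-th root in $\Q_\ell$. Let $k$ be the Kummer cocycle of this root. As $\kappa^2\equiv1\pmod m$, the difference
$$
h-\psi\,e_+t_p-k\,e_-t_q
$$
is a cocycle. It vanishes on $I_v$ for every prime $v$. The action on its coefficients factors through $\Q(\mu_8)$ or $\Q(\mu_3)$. These fields have class number one and are totally ramified at $\ell$, so the difference is zero.

We have $\psi(F)=\lambda'$ and $k(F)=\lambda$. Hence $FX-F_0X=\lambda't_p+\lambda t_q$. The point $F_0X-X$ lies in $W^-$, and by Step 2 also in $\br c$, so it is zero. Thus $(F-1)X=\lambda't_p+\lambda t_q$, and Lemma \ref{lem:norm} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Theorem \ref{thm:sequence} gives the exact sequence, and it gives the structure when $d=1$. Let $d>1$. The map $(\chi_p,\chi_q)\mapsto(b_p,b_q)=(\chi_p(\tau_p),\chi_q(\tau_q))$ identifies $\widehat A[m]$ with the group of solutions in $(\Z/m)^2$ of
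$$
n_pb_p=n_qb_q=\lambda b_p+\lambda'b_q=0 .
$$

Suppose that $\lambda'b_p+\lambda b_q$ vanishes on this group. By Proposition \ref{prop:ext}, every element of $\widehat A$ of order at least $m$ has a lift to $R$ of the same order. For $\ell=2$ so does every element of order $2$, since $P=2Q$. Hence the sequence splits.

This applies whenever $\lambda'=\pm\lambda$. For $m=4$ we have $\lambda\equiv\lambda'\pmod2$ by quadratic reciprocity. So in all remaining cases exactly one of $\lambda,\lambda'$ is zero, and by symmetry we may assume $\lambda=0\neq\lambda'$. The linear form is then $\lambda'b_p$, and the equations are $n_pb_p=n_qb_q=\lambda'b_q=0$. The form is nonzero exactly when $m\mid n_p$, that is, when $\ell$ is exceptional.

In that case $\widehat A\simeq\Z/\ell^e\times A'$ with $\ell^e\geq m$ and $\#A'\leq m/\ell$. A generator of the first factor has a lift $x$ such that $\ell^ex$ generates $\br P$. For $\ell=3$, the point $x$ generates $R$. For $\ell=2$, the group $A'$ lifts to $R$ and the point $Q-2^{e-1}x$ has order $2$. Therefore $R\simeq\Z/2^{e+1}\times A'\times(\Z/2)^2$. \qed

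\medskip
Corollary \ref{cor} follows by checking when $A_\ell\times C_\ell\neq0$. The table lists some values of the formula.

\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$(p,q)$ & $A$ & $C$ & exceptional $\ell$ & $J^{pq}(\Q)_{\tor}$\\ \hline
$(2,7)$ & $0$ & $\Z/6$ & none & $\Z/6$\\ \hline
$(3,5)$ & $0$ & $\Z/4\times\Z/2$ & none & $\Z/4\times\Z/2$\\ \hline
$(2,17)$ & $\Z/2$ & $0$ & none & $\Z/2$\\ \hline
$(7,19)$ & $\Z/3$ & $\Z/6\times\Z/2$ & $3$ & $\Z/18\times\Z/2$\\ \hline
$(13,17)$ & $\Z/4$ & $\Z/12\times\Z/2$ & $2$ & $\Z/24\times(\Z/2)^2$\\ \hline
$(11,241)$ & $(\Z/5)^2$ & $\Z/12\times\Z/2$ & none & $\Z/60\times\Z/10$\\ \hline
\end{tabular}\\
\vspace{2mm}
Table 1.
\end{center}

\begin{thebibliography}{99}
\bibitem{BC91} J.-F. Boutot and H. Carayol, \emph{Uniformisation $p$-adique des courbes de Shimura: les th\'eor\`emes de \v Cerednik et de Drinfeld}, Ast\'erisque 196--197 (1991).
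\bibitem{CDT25} F. Calegari, V. Dimitrov and Y. Tang, \emph{The unbounded denominators conjecture}, J. Amer. Math. Soc. 38 (2025).
\bibitem{CE05} F. Calegari and M. Emerton, \emph{On the ramification of Hecke algebras at Eisenstein primes}, Invent. Math. 160 (2005).
\bibitem{Gro72} A. Grothendieck, \emph{Mod\`eles de N\'eron et monodromie}, SGA 7 I, Expos\'e IX, Lecture Notes in Math. 288 (1972).
\bibitem{He07} D. Helm, \emph{On maps between modular Jacobians and Jacobians of Shimura curves}, Israel J. Math. 160 (2007).
\bibitem{Li75} G. Ligozat, \emph{Courbes modulaires de genre $1$}, M\'em. Soc. Math. France 43 (1975).
\bibitem{M77} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES 47 (1977).
\bibitem{N26} F. Najman, P. Nie, J. Wei, W. Zhu and K. Zou, \emph{Rational torsion of modular Jacobians}, arXiv:2612.16634 (2026).
\bibitem{Oh14} M. Ohta, \emph{Eisenstein ideals and the rational torsion subgroups of modular Jacobian varieties II}, Tokyo J. Math. 37 (2014).
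\bibitem{Ra94} M. Raynaud, \emph{$1$-motifs et monodromie g\'eom\'etrique}, Ast\'erisque 223 (1994).
\bibitem{R80} K. Ribet, \emph{Sur les vari\'et\'es ab\'eliennes \`a multiplications r\'eelles}, C. R. Acad. Sci. Paris 291 (1980).
\bibitem{R90} K. Ribet, \emph{On modular representations of $\mathrm{Gal}(\overline\Q/\Q)$ arising from modular forms}, Invent. Math. 100 (1990).
\bibitem{RT97} K. Ribet and S. Takahashi, \emph{Parametrizations of elliptic curves by Shimura curves and by classical modular curves}, Proc. Natl. Acad. Sci. USA 94 (1997).
\bibitem{Sk05} A. Skorobogatov, \emph{Shimura coverings of Shimura curves and the Manin obstruction}, Math. Res. Lett. 12 (2005).
\bibitem{St89} G. Stevens, \emph{Stickelberger elements and modular parametrizations of elliptic curves}, Invent. Math. 98 (1989).
\bibitem{Va05} V. Vatsal, \emph{Multiplicative subgroups of $J_0(N)$ and applications to elliptic curves}, J. Inst. Math. Jussieu 4 (2005).
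\bibitem{WWE21} P. Wake and C. Wang-Erickson, \emph{The Eisenstein ideal with squarefree level}, Adv. Math. 380 (2021).
\bibitem{Yoo16} H. Yoo, \emph{Rational torsion points on Jacobians of Shimura curves}, Bull. Lond. Math. Soc. 48 (2016); arXiv:1502.07370.
\bibitem{Yoo16b} H. Yoo, \emph{On Eisenstein ideals and the cuspidal group of $J_0(N)$}, Israel J. Math. 214 (2016).
\bibitem{Yoo19} H. Yoo, \emph{Non-optimal levels of a reducible mod $\ell$ modular representation}, Trans. Amer. Math. Soc. 371 (2019).
\end{thebibliography}

\end{document}
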